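# Probabilistically central elements of compact groups: sharp bounds and density theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azevedo and Shumyatsky proved that if $\Pr(\langle g\rangle,G)\ge\epsilon$ for every element $g$ of a subgroup $K$ of a compact group $G$, then a bounded power $K^e$ centralizes a subgroup of bounded index. We obtain the optimal index $\lfloor1/\epsilon\rfloor$, with an explicit exponent whose logarithm is asymptotically optimal. We also remove the hypothesis that every element of $K$ satisfies the inequality. For an arbitrary $K$, the $e$th powers of the elements that satisfy it centralize one subgroup of bounded index, apart from a set of small measure. Above an explicit density threshold, which is sharp when $1/\epsilon$ is an integer, there are no exceptions.

## 1. Introduction

Compact groups are Hausdorff, subgroups are closed, and $\langle\cdot\rangle$ denotes topological generation. For a compact group $H$, let $\mu_H$ be its normalized Haar measure and $H^k$ the subgroup generated by its $k$th powers. For $D\le G$, let $\Pr(D,G)$ be the probability that random elements of $D$ and $G$ commute. Put
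$$P(g)=\Pr(\langle g\rangle,G).$$
A subgroup $K\le G$ is *$\epsilon$-central* if $P(g)\ge\epsilon$ for every $g\in K$.

### Previous results

Building on work of P. M. Neumann [5] and of Detomi and Shumyatsky [3], Azevedo and Shumyatsky proved the following.

**Theorem** ([1, Theorem 1.2]). *If $K$ is $\epsilon$-central in $G$, there are an integer $e$ and a normal subgroup $T\le G$ such that $e$, $[G:T]$ and $|[K^e,T]|$ are bounded in terms of $\epsilon$.*

In [2] they observed that one can arrange $[K^e,T]=1$ by enlarging $e$. They also proved that $P(g)>0$ for every $g\in K$ if and only if $K/C_K(T)$ is torsion for some open normal subgroup $T$. A recent preprint of Peng and Yang [6] shows that compact torsion groups have finite exponent, so "torsion" can now be replaced by "of finite exponent".

These are the strongest results on the question that I know of. They all assume a condition on every element of $K$, and they state no explicit bounds.

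### New results

Let $L_k=\operatorname{lcm}(1,\dots,k)$. The prime number theorem gives $\log L_k\sim k$. Throughout, fix $0<\epsilon\le1$ and an integer $m\ge\lfloor1/\epsilon\rfloor$, so that $(m+1)\epsilon>1$. Define
$$N=\left\lfloor\frac{m}{(m+1)\epsilon-1}\right\rfloor,\qquad L=L_{2m+1},\qquad e=L_N\,L^5. \tag{1}$$
Two choices of $m$ are of particular interest.

* If $m=\lfloor1/\epsilon\rfloor$, then $N\ge m^2$, so $e=L_N^{1+o(1)}$ as $\epsilon\to0$.
* If $m=\lfloor2/\epsilon\rfloor$, then $N\le m$, so $e=\exp(O(1/\epsilon))$.

**Theorem A.** *Let $K$ be any subgroup of a compact group $G$, and let*
$$X=\{g\in K: P(g)\ge\epsilon\}.$$

**(a)** *If $\mu_K(X)>1-(m+1)^{-2-\log_2m}$, then a single subgroup of index at most $m$ in $G$ centralizes $g^e$ for every $g\in X$.*

**(b)** *If $\mu_K(X)\ge1-\frac1m+\gamma$ with $\gamma>0$, then a single normal subgroup of index at most $(m!)^R$ centralizes $g^e$ for every $g\in X$, where $R=\frac2\gamma\log_{4/3}\frac{2m}\gamma$.*

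**(c)** *With no assumption on $\mu_K(X)$, for every $0<\eta\le1$ there is a set $E\subseteq X$ with $\mu_K(E)\le\eta$ such that $C_G(g^e)$ takes at most $(2m/\eta)^{c_m}$ values as $g$ ranges over $X\setminus E$. Here*
$$c_m=2+(2m+1)\log m+6(\log m!)^2.$$
*Each of these centralizers has index at most $m$. Consequently there is a normal subgroup $T$, of index bounded in terms of $m$ and $\eta$, such that $g^e\in Z(T)$ for all $g\in X\setminus E$.*

The exponent $e$ does not depend on $\gamma$ or $\eta$. Nothing depends on the number of generators of $G$. When that number is bounded, one can simply intersect all subgroups of index at most $m$ (compare [7]), but this is not possible in general.

The case $X=K$ of part (a) is a sharp form of the Azevedo–Shumyatsky theorem.

**Corollary B.** *Let $K$ be $\epsilon$-central in $G$ and take $m=\lfloor1/\epsilon\rfloor$. Then*
$$[G:C_G(K^e)]\le\lfloor1/\epsilon\rfloor.$$
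*Hence $[K^e,T]=1$ for a normal subgroup $T$ of index at most $m!$, and of index at most $m$ if $K$ is normal.*

Part (c) gives a structure theorem under a hypothesis that holds only on average. It also gives an analogue of Neumann's theorem for the word $[x^l,y]$.

**Corollary C.** *Let $K\le G$, let $l\ge1$ be an integer, and let $0<\eta<\alpha\le1$. Suppose that $\int_KP\,d\mu_K\ge\alpha$, or that $[g^l,y]=1$ with probability at least $\alpha$ for random $(g,y)\in K\times G$. Then there are a positive integer $k$ and an open normal subgroup $T\le G$, with $k$ and $[G:T]$ bounded in terms of $l$ and $\eta$, such that*
$$\mu_K\{g\in K:g^k\in Z(T)\}\ge\alpha-\eta.$$

Conversely, this conclusion implies both hypotheses, with $l=k$ and with $(\alpha-\eta)/(k[G:T])$ in place of $\alpha$.

**Proposition D (sharpness).**

1. *The index bounds in Corollary B are optimal for every $\epsilon$, whatever exponent is used. The bounds on $[G:T]$ remain optimal if one asks only that $[K^e,T]$ be finite.*
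2. *If $[G:C_G(K^k)]\le m$ for all $\epsilon$-central pairs $K\le G$, then $L_N\mid k$. If for all such pairs $[K^k,T]$ is finite for some open $T$, then $L_{\lfloor1/\epsilon\rfloor}\mid k$.*
3. *For $\epsilon=1/m$ with $m\ge2$, the threshold $1-1/m$ in Theorem A(b) is optimal, whatever exponent is used.*
4. *For $\epsilon=1/2$, the polynomial bound in Theorem A(c) cannot be replaced by a polynomial in $\log(1/\eta)$, whatever fixed exponent is used.*

Thus, among exponents depending only on $\epsilon$, ours has asymptotically optimal logarithm when $m=\lfloor1/\epsilon\rfloor$. The choice $m=\lfloor2/\epsilon\rfloor$ shows that the least such exponent for the original theorem of [1] is $\exp(\Theta(1/\epsilon))$.

The proofs use none of the results quoted above, though several ideas have antecedents. Lemma 1 is a counting argument in the style of [5]. Passing to an abelian subgroup generated by powers is an idea from [1, 2]. Norm maps are standard in the study of power identities on cosets (see [6]). Lemma 6 is a density increment argument in the style of Roth and Meshulam [4].

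## 2. Preliminaries

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The Haar measure of a subgroup is the reciprocal of its index, with $1/\infty=0$. Continuous surjective homomorphisms preserve normalized Haar measure. If $D$ is abelian, then $D^k$ is exactly the set of $k$th powers.

Products carry the Radon product measure, so Fubini's theorem applies to Borel sets. In particular,
$$\Pr(D,G)=\int_D\mu_G(C_G(x))\,d\mu_D(x)=\int_G\mu_D(C_D(y))\,d\mu_G(y).$$

We use two elementary facts.

**(F1)** If the orbit of $x$ under conjugation by the powers of $h$ has at most $k$ elements, then $h^{L_k}$ commutes with $x$.

**(F2)** If $Z$ is a closed subset of a product $H_1\times H_2$ of compact groups, then $x\mapsto\mu_{H_2}\{y:(x,y)\in Z\}$ is upper semicontinuous. This follows from outer regularity and compactness.

Put
$$S=\{x\in G:|x^G|\le m\}.$$
This set is closed by (F2), and it contains all powers of its elements.

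Let $o(g,y)$ be the least $k\ge1$ with $[g^k,y]=1$, or $\infty$ if there is none. It equals $[\langle g\rangle:C_{\langle g\rangle}(y)]$, so
$$P(g)=\int_G\frac{d\mu_G(y)}{o(g,y)}=\sum_{k\ge1}\frac{\mu_G\{y:o(g,y)\le k\}}{k(k+1)}. \tag{2}$$
By (F2) and uniform convergence, $P$ is upper semicontinuous. Hence $X$ is closed. It is also invariant under conjugation by $K$.

**Lemma 1.** *Let $D\le G$, $k\ge1$ and $C=C_G(D^{L_k})$. Then*
$$\Pr(D,G)\le\mu_G(C)+\frac{1-\mu_G(C)}{k+1}. \tag{3}$$
*In particular:*

1. *if $\Pr(D,G)\ge1/(m+1)$, then $[G:C_G(D^L)]\le2m+1$;*
2. *if $\Pr(D,G)\ge\epsilon$, then $[G:C_G(D^{L_N})]\le m$.*

*Proof.* By (F1), $[D:C_D(y)]\ge k+1$ for every $y\notin C$. Integrating over $y$ gives (3). The right side of (3) increases with $\mu_G(C)$.

If $k=2m+1$ and $\mu_G(C)\le1/(2m+2)$, the right side is less than $1/(m+1)$. This proves the first assertion.

If $k=N$ and $\mu_G(C)\le1/(m+1)$, the right side is at most
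$$\frac1{m+1}\left(1+\frac m{N+1}\right).$$
This is less than $\epsilon$, because $N+1>m/((m+1)\epsilon-1)$. ∎

**Lemma 2.** *For $D\le G$ and $u\in G$,*
$$\Pr(D,G)\ge\int_D\mu_G(C_G(du))\,d\mu_D(d).$$

*Proof.* For fixed $y\in G$, the set $\{d\in D:du\in C_G(y)\}$ is empty or a coset of $C_D(y)$. Integrate over $y$ and apply Fubini's theorem. ∎

The next lemma is the source of the exact index bound.

**Lemma 3.** *Let $D\le G$ be abelian, and let $u\in C_G(D)$ satisfy $u^L\in D$. If*
$$\mu_D\{d:du\in S\}>\frac m{m+1},$$
*then $[G:C_G(D^{L^3})]\le m$.*

*Proof.* Lemma 2 gives $\Pr(D,G)>1/(m+1)$. By Lemma 1, $C=C_G(D^L)$ has index $n\le2m+1$. Since $C\le C_G(D^{L^3})$, we may assume $n>m$.

For every $d\in D$, the element $(du)^{L^2}=(d^Lu^L)^L$ lies in $D^L$, so its centralizer contains $C$. If $du\in S$, this centralizer has index at most $m<n$. It then contains $C$ properly and has measure at least $2/n$. Applying Lemma 2 to $D^{L^2}$ and $u^{L^2}$, we get
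$$\Pr(D^{L^2},G)\ge\int_D\mu_G\big(C_G((du)^{L^2})\big)\,d\mu_D(d)>\frac1n\left(1+\frac m{m+1}\right).$$

If $C_G(D^{L^3})$ were equal to $C$, then (3) would give
$$\Pr(D^{L^2},G)\le\frac1n\left(1+\frac{n-1}{2m+2}\right)\le\frac1n\left(1+\frac m{m+1}\right),$$
a contradiction. So $C_G(D^{L^3})$ contains $C$ properly. Its index is an integer at most $n/2\le m+\frac12$. ∎

## 3. Independent sequences

For a sequence $z_1,\dots,z_r$ in $S$, put
$$M_i=\langle z_1^G\cup\dots\cup z_i^G\rangle,\qquad T_i=C_G(M_i),$$
with $M_0=1$ and $T_0=G$. The subgroup $T_i$ is the kernel of the action of $G$ on $i$ conjugacy classes of size at most $m$. It is therefore open and normal, of index at most $(m!)^i$.

Call the sequence *independent* if, for each $i$, the element $z_i^L$ does not centralize $T_{i-1}$. Deleting terms can only enlarge the subgroups $T_{i-1}$, so subsequences of independent sequences are independent. Taking an independent sequence of maximal length gives the following.

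**(F3)** If all independent sequences in a set $Z\subseteq S$ have length at most $r$, then an open normal subgroup of index at most $(m!)^r$ centralizes $z^L$ for all $z\in Z$.

**Lemma 4.** *If a subgroup $D\le G$ contains an independent sequence $z_1,\dots,z_r$, then $\Pr(D,G)\le(3/4)^r$.*

*Proof.* Let $H_i=\{y\in G:[z_i,y]\in M_{i-1}\}$. This is the preimage of a centralizer in $G/M_{i-1}$, so it is a subgroup. It contains $T_i$.

*Step 1: $T_{i-1}$ is not contained in $H_i$.* Suppose that it is, and write $z=z_i$ and $T=T_{i-1}$. For $t\in T$ we have $[z,t]\in M_{i-1}\cap T\le Z(T)$. The identity $[z,st]=[z,t][z,s]^t$ then shows that $t\mapsto[z,t]$ is a homomorphism on $T$. Its image $I=\{z^{-1}z^t:t\in T\}$ is a subgroup of order at most $m$.

For each $t\in T$ we have $t^z=t[z,t]^{-1}\in tI$. Since $T$ is normal, we can iterate, and $t^{z^j}\in tI$ for all $j\ge0$. By (F1), $z^L$ commutes with $t$. This contradicts independence.

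*Step 2: an average.* Define $w_i(y)=1$ for $y\in H_i$ and $w_i(y)=1/2$ otherwise. By Step 1, $H_i$ occupies at most half of each coset of $T_{i-1}$. So $w_i$ has mean at most $3/4$ on each such coset. For $j<i$, the function $w_j$ is constant on these cosets, because $T_{i-1}\le T_j\le H_j$. By induction,
$$\int_Gw_1\cdots w_r\,d\mu_G\le(3/4)^r.$$

*Step 3: a pointwise bound.* Fix $y\in G$. The subgroups $D_i=\{d\in D:[d,y]\in M_i\}$ form an increasing chain starting at $D_0=C_D(y)$. We always have $z_i\in D_i$, and $z_i\notin D_{i-1}$ if $y\notin H_i$. Hence
$$\mu_D(C_D(y))\le w_1(y)\cdots w_r(y).$$
Integrating and using Step 2 completes the proof. ∎

## 4. Subgroups attached to elements of $X$

The set $X$ need not be a subgroup. We now construct subgroups to which Lemmas 3 and 4 apply.

For $g\in X$, put
$$x_g=g^{LL_N},\qquad z_g=x_g^L,\qquad U_g=C_K(x_g).$$
Then $g^e=z_g^{L^3}$. Lemma 1 with $D=\langle g\rangle$ shows that $g^L$ has at most $2m+1$ conjugates and that $g^{L_N}\in S$. Therefore
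$$x_g,\ z_g,\ g^e\in S,\qquad g\in U_g,\qquad[K:U_g]\le m.$$

By (F1), $h^L$ commutes with $g^L$ for all $g,h\in X$. So
$$B=\langle g^L:g\in X\rangle$$
is an abelian normal subgroup of $K$. It contains every $x_g$, and hence lies in every $U_g$.

For $h\in K$, define
$$\rho(h)=\mu_B\{b\in B:bh\in X\}.$$
This function is constant on cosets of $B$, and it is Borel by (F2). If $W\subseteq K$ is a Borel union of cosets of $B$, then Fubini's theorem and translation invariance give
$$\int_W\rho\,d\mu_K=\mu_K(X\cap W). \tag{4}$$
Taking $W=\{\rho<\beta\}$, we obtain for every $\beta>0$
$$\mu_K\{h\in X:\rho(h)<\beta\}\le\beta. \tag{5}$$

**Lemma 5.** *For each $h\in X$ there is a subgroup $D_h\le B$ with the following properties.*

1. *$\mu_{D_h}\{d:dx_h\in S\}\ge\rho(h)$.*
2. *If $g\in X$ and $h\in U_g$, then $z_g\in D_h$. In particular, $x_h^L\in D_h$.*
3. *If $\rho(h)\ge\beta>0$, then every independent sequence in $D_h\cap S$ has length at most $\log_{4/3}(m/\beta)$.*

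*Proof.* Since $B$ is abelian and normal in $K$, the norm map
$$\nu(b)=\prod_{j=0}^{L-1}h^jbh^{-j}$$
is a continuous endomorphism of $B$. So is $\phi(b)=\nu(b)^{L_N}=\nu(b^{L_N})$. Put $D_h=\phi(B)$.

We have $(bh)^L=\nu(b)h^L$, and both factors lie in $B$. Hence
$$(bh)^{LL_N}=\phi(b)x_h.$$
If $bh\in X$, the left side is $x_{bh}$, which lies in $S$. Since $\phi:B\to D_h$ preserves Haar measure, the first assertion follows.

If $g\in X$ and $h$ commutes with $x_g$, then $\phi(g^L)=\nu(x_g)=x_g^L=z_g$. This proves the second assertion.

The first assertion and Lemma 2 give $\Pr(D_h,G)\ge\rho(h)/m$. The third now follows from Lemma 4. ∎

For part (c) we must find $h\in X$ lying in many of the subgroups $U_g$, even when $X$ has small measure. This is possible because $g\in U_g$.

**Lemma 6.** *Let $Y\subseteq X$ be a Borel set with $\mu_K(Y)\ge\beta>0$, and put $a=1+(2m+1)\log m$. There is $h\in Y$ such that*
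$$\mu_K\{g\in Y:h\in U_g\}\ge\frac{\beta^a}{2m}.$$

*Proof.* For a left coset $Z$ of an open subgroup $H\le K$, write $\sigma(Z)=\mu_K(Y\cap Z)/\mu_K(Z)$. If $g\in Y\cap Z$, then $Z=gH$ and $Z\cap U_g=g(H\cap U_g)$. Thus $Z\cap U_g$ is one of the $k\le m$ cosets of $H\cap U_g$ that partition $Z$.

Suppose that $\sigma(Z\cap U_g)<\sigma(Z)/2$ for some $g\in Y\cap Z$. Then $k\ge2$, and another of these cosets, say $Z'$, satisfies
$$\sigma(Z')\ge\frac{k-1/2}{k-1}\,\sigma(Z)\ge\left(1+\frac1{2m}\right)\sigma(Z),\qquad\mu_K(Z')\ge\frac{\mu_K(Z)}m.$$

Start with $Z=K$, and replace $Z$ by $Z'$ for as long as possible. Densities are at most $1$, and $\log(1+\frac1{2m})\ge\frac1{2m+1}$. So the process stops after $t\le(2m+1)\log(1/\beta)$ steps.

For the final coset $Z$, put $W=Y\cap Z$. Then
$$\mu_K(W)\ge\beta m^{-t}\ge\beta^a,\qquad\mu_K(W\cap U_g)\ge\frac{\mu_K(W)}{2m}\quad\text{for all }g\in W.$$
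The Borel set $\{(g,h)\in W\times W:[x_g,h]=1\}$ therefore has measure at least $\mu_K(W)^2/(2m)$. By Fubini's theorem, its section at some $h\in W$ has measure at least $\mu_K(W)/(2m)$. ∎

## 5. Proofs of the main results

### Theorem A(a)

Suppose that $\bigcap_{g\in X}C_G(g^e)$ has index greater than $m$. Choose $g_1,g_2,\ldots\in X$ so that each new element strictly decreases $\bigcap_iC_G(g_i^e)$. Stop at the first $s$ for which the index exceeds $m$. The index at least doubles at each step, so $s\le1+\log_2m$.

The subgroup $U=U_{g_1}\cap\dots\cap U_{g_s}$ contains $B$ and has index at most $m^s$ in $K$. By (4), the mean of $\rho$ on $U$ is
$$\frac{\mu_K(X\cap U)}{\mu_K(U)}\ge1-m^s\mu_K(K\setminus X)>1-\frac1{m+1}.$$
Choose $h\in U$ with $\rho(h)>m/(m+1)$. Replacing $h$ by an element of $Bh\cap X$, we may assume that $h\in X$.

By Lemma 5, the hypotheses of Lemma 3 hold for $D=D_h$ and $u=x_h$. Hence $C_G(D_h^{L^3})$ has index at most $m$. Lemma 5 also gives $z_{g_i}\in D_h$, so $g_i^e\in D_h^{L^3}$ for every $i$. This contradicts the choice of $g_1,\dots,g_s$. ∎

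### Theorem A(b)

Let $Y=\{h\in X:\rho(h)\ge\gamma/2\}$. By (5), $\mu_K(Y)\ge1-1/m+\gamma/2$. Since $\mu_K(U_g)\ge1/m$, it follows that
$$\mu_K(Y\cap U_g)\ge\gamma/2\qquad\text{for every }g\in X.$$

Let $z_{g_1},\dots,z_{g_r}$ be an independent sequence with all $g_i\in X$. By averaging, some $h\in Y$ lies in $U_{g_i}$ for at least $\gamma r/2$ indices $i$. The corresponding terms form an independent sequence, and they lie in $D_h$ by Lemma 5. The same lemma gives
$$\gamma r/2\le\log_{4/3}(2m/\gamma),$$
that is, $r\le R$. Now apply (F3) to $\{z_g:g\in X\}$, and note that $g^e$ is a power of $z_g^L$. ∎

### Theorem A(c)

Put $\beta=\eta/2$ and $Y_0=\{h\in X:\rho(h)\ge\beta\}$. As long as $\mu_K(Y_{j-1})\ge\beta$, apply Lemma 6 to $Y_{j-1}$ to obtain $h_j\in Y_{j-1}$, and set
$$Y_j=\{g\in Y_{j-1}:h_j\notin U_g\}.$$
Each step removes measure at least $\beta^a/(2m)$. So the process ends after $s\le2m\beta^{-a}$ steps, with $\mu_K(Y_s)<\beta$. By (5), the set
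$$E=(X\setminus Y_0)\cup Y_s$$
has measure at most $\eta$.

Let $r=\log_{4/3}(m/\beta)$. By Lemma 5 and (F3), for each $j\le s$ there is an open normal subgroup $V_j\le G$ of index at most $(m!)^r$ that centralizes $z^L$ for all $z\in D_{h_j}\cap S$.

If $g\in X\setminus E$, then $h_j\in U_g$ for some $j$, and so $z_g\in D_{h_j}\cap S$. Thus $C_G(g^e)$ contains $V_j$. It has index at most $m$ because $g^e\in S$.

It remains to count such subgroups. The finite group $G/V_j$ can be generated by at most $r\log_2m!$ elements. Each of its subgroups of index at most $m$ is the stabilizer of the point $1$ under some homomorphism to $\operatorname{Sym}(m)$. So the number of these subgroups is at most
$$(m!)^{r\log_2m!}\le(m/\beta)^{6(\log m!)^2},$$
where we used $\log2\cdot\log(4/3)>1/6$. Since $\beta\le1/2$, we also have $s\le(m/\beta)^{a+1}$. Hence $C_G(g^e)$ takes at most $(m/\beta)^{c_m}=(2m/\eta)^{c_m}$ values on $X\setminus E$.

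Finally, let $T$ be the intersection of the normal cores of these centralizers. Then $G/T$ embeds in a product of at most $(2m/\eta)^{c_m}$ copies of $\operatorname{Sym}(m)$. This bounds $[G:T]$. It also shows that $G^e\le T$, because $L_m\mid e$. Therefore $g^e\in Z(T)$ for all $g\in X\setminus E$. ∎

### Corollary B

Apply Theorem A(a) with $X=K$, and let $T$ be the normal core of $C_G(K^e)$. If $K$ is normal, then $C_G(K^e)$ is already normal. ∎

### Corollary C

Take $\epsilon=\eta/(2l)$ and $m=\lfloor1/\epsilon\rfloor$. By (2), $P(g)\ge\mu_G(C_G(g^l))/l$. So for $g\in K\setminus X$, both $P(g)$ and $\mu_G(C_G(g^l))$ are less than $\eta/2$. Either hypothesis therefore gives $\mu_K(X)\ge\alpha-\eta/2$. Apply Theorem A(c) with $\eta/2$ in place of $\eta$, and put $k=e$. ∎

## 6. Proof of Proposition D

Let $\mathbb T$ be the circle group. If one of two subgroups $A_1,A_2$ is connected and $[A_1,A_2]$ is finite, then $[A_1,A_2]=1$, by continuity of the commutator map. We use this twice. Throughout, $k$ is a positive integer.

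**1. The index.** Let $m=\lfloor1/\epsilon\rfloor$, let $G=\mathbb T^m\rtimes\operatorname{Sym}(m)$, and let $K$ be the first coordinate circle. Then $C_G(K)$ has index $m$, so $K$ is $\epsilon$-central. Also $K^k=K$. If $T$ is normal and $[K,T]$ is finite, then $T$ centralizes $K$ and all its conjugates. Hence $T\le\mathbb T^m$ and $[G:T]\ge m!$.

For the normal case, choose a prime $p\equiv1\pmod m$. Let $\Omega$ be the group of $m$th roots of unity in the $p$-adic integers $\mathbb Z_p$, and put
$$F=\mathbb Z_p\rtimes\Omega.$$
Elements of $\mathbb Z_p$ have at most $m$ conjugates. All other elements have order dividing $m$, since $1+\omega+\dots+\omega^{m-1}=0$ for $1\ne\omega\in\Omega$. So $F$ is $\epsilon$-central in itself. If $T\not\le\mathbb Z_p$, then $[F^k,T]$ contains a nontrivial element of $\mathbb Z_p$ and is infinite. Thus the bound $m$ is attained even when $K=G$.

**2. The exponent.** Let $q\le N$. Let $G=C_q\wr C_{m+1}$ be the regular wreath product, and let $K$ be the first coordinate of the base group. The centralizer of each nontrivial element of $K$ is the base group, which has index $m+1$. If $g\in K$ has order $d$, then $d\le N$, so
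$$P(g)=\frac1{m+1}\left(1+\frac md\right)\ge\epsilon.$$
Thus $K$ is $\epsilon$-central, and $[G:C_G(K^k)]\le m$ forces $q\mid k$. As this holds for every $q\le N$, we get $L_N\mid k$.

For the second assertion, let $q\le1/\epsilon$, let $G=\mathbb T\wr C_q$, and let $K=C_q$ be the top group. By (2), $K$ is $\epsilon$-central. Every open subgroup $T$ contains the connected base group. If $[K^k,T]$ is finite, then $K^k$ centralizes the base group, so $q\mid k$.

**3. The threshold.** With $F$ as above, take $G=F^{\mathbb N}$ and $K=\mathbb Z_p^{\mathbb N}\rtimes\Omega$, where $\Omega$ is embedded diagonally. Every element of $K\setminus\mathbb Z_p^{\mathbb N}$ has order dividing $m$. So for $\epsilon=1/m$ we have $\mu_K(X)\ge1-1/m$.

The coordinate unit vectors $a_i\in\mathbb Z_p^{\mathbb N}$ have centralizers of index $m$, so they also lie in $X$. But
$$\bigcap_iC_G(a_i^k)=\mathbb Z_p^{\mathbb N},$$
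which has infinite index in $G$.

**4. The number of centralizers.** Fix $k$, and let $2^{r-2}$ be the largest power of $2$ dividing $k$. Let $V=\mathbb F_2^d$, let $M$ be the additive group of functions $V\to\mathbb Z/2^r\mathbb Z$, and let $G=M\rtimes V$, with $V$ acting by translations. Put
$$\chi_v(y)=(-1)^{v\cdot y},\qquad K=\langle\chi_v:v\in V\rangle\le M.$$

Translation by $t$ multiplies $\chi_v$ by $(-1)^{v\cdot t}$, so $P(\chi_v)\ge1/2$. Since $2k\not\equiv0\pmod{2^r}$, the centralizer of $k\chi_v$ is $M\rtimes v^\perp$. This gives $2^d$ distinct centralizers.

Regard the coordinates $y_i$ as integers in $\{0,1\}$. Then $\chi_v=\prod_{i:v_i=1}(1-2y_i)$, which modulo $2^r$ is a polynomial of degree at most $r-1$. Therefore
$$|K|\le2^{r(d+1)^{r-1}}.$$
For $\eta=2^{-1-r(d+1)^{r-1}}$, a subset of $K$ of measure at most $\eta$ is empty. So all $2^d$ centralizers must be counted. As $d\to\infty$, this number exceeds every fixed power of $\log(1/\eta)$. ∎

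**Remark.** When $X\ne K$, Theorem A controls the powers of elements of $X$ and makes no claim about all of $K^e$. For a finite group $K$ and the regular wreath product $G=\mathbb T\wr K$, we have $P(g)=1/|g|$ for $g\in K$, and $C_G(K^e)$ is open only if $K^e=1$. Such a claim would therefore require a bound on the exponent of a finite group in which most elements have small order. We do not address that Burnside-type problem.

## References

1. J. Azevedo and P. Shumyatsky, *Compact groups with probabilistically central monothetic subgroups*, Israel J. Math. **255** (2023), 955–973; arXiv:2110.00049.
2. J. Azevedo and P. Shumyatsky, *Compact groups with high commuting probability of monothetic subgroups*, J. Algebra **623** (2023), 34–41; arXiv:2207.07966.
3. E. Detomi and P. Shumyatsky, *On the commuting probability for subgroups of a finite group*, Proc. Roy. Soc. Edinburgh Sect. A **152** (2022), 1551–1564.
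4. R. Meshulam, *On subsets of finite abelian groups with no 3-term arithmetic progressions*, J. Combin. Theory Ser. A **71** (1995), 168–172.
5. P. M. Neumann, *Two combinatorial problems in group theory*, Bull. London Math. Soc. **21** (1989), 456–458.
6. D. Peng and J. Yang, *Finite exponent for periodic profinite groups*, preprint (2026), arXiv:2612.17142.
7. A. Shalev, *Probabilistically nilpotent groups*, Proc. Amer. Math. Soc. **146** (2018), 1529–1536.
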